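\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{crl}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\def\Z{{\mathbb Z}}

\title{Symmetry and Cobordisms of Free Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cobordism of free knots has two definitions. The topological one uses
generic spanning surfaces. The combinatorial one, due to Turaev, uses
deletions of symmetric pieces from Gauss words. We prove that they
agree. The same holds for flat and virtual knots, and in every genus:
the slice genus equals Turaev's bridge norm.

It is essential that a symmetric piece may occupy several segments of
the word. Using parity, we construct infinitely many slice virtual
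strings which are not stably ribbon. This answers a question of Turaev.
\end{abstract}

\section{Introduction}

A closed curve on an oriented surface is {\em slice} if it bounds a
singular disc in some oriented $3$-manifold bounded by that surface.
Carter \cite{Ca} found the first curves which are not slice, and Turaev
\cite{Tu1} built a cobordism theory of such curves, under the name of
virtual strings (flat knots). If one forgets the surface and keeps only
the Gauss word of the curve, one gets a {\em free knot}. The disc then
becomes an abstract $2$-complex with double lines, cusps and triple
points. Manturov \cite{Ma} used parity to show that a free knot need not
bound such a complex.

There is a second theory with the same name. In \cite{Tu2}, two Gauss
words are called cobordant if they are related by Reidemeister moves and
{\em surgeries}, which delete or insert a family of palindromes. Turaev
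also defined more general {\em bridge moves} and an associated
{\em bridge norm}, modelled on the slice genus, and he showed that these
moves are realized by surfaces in $3$-manifolds. Ilyutko and Manturov
\cite{IM} studied this combinatorial cobordism for free knots.

Thus combinatorially cobordant knots are topologically cobordant. The
relation in the other direction was left open in \cite{Ma}. There are
two apparent obstacles. The level curves of a spanning surface are
links, with circles being born and dying, while Turaev's moves never
leave the class of knots. Moreover, a spanning surface has no reason to
have any symmetry.

Our aim is to show that the two theories are nevertheless the same. Any
two cobordant knots are related by Reidemeister moves and {\em four}
surgeries (Theorem~\ref{main}). The least genus of a cobordism is the
least number of arches in a sequence of bridge moves
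(Theorem~\ref{genus}). These statements hold for free, flat and virtual
knots, closed or long, with no restriction on the diagrams. In
particular, they do not use the sliceness criterion of Fedoseev and
Manturov \cite{FM}, which concerns diagrams whose chords are all odd.

A surgery with only one palindrome is a connected sum with a symmetric
diagram, which Turaev calls a {\em ribbon} string. He asked in
\cite{Tu1} whether every slice string is stably ribbon. We show that the
answer is negative (Theorem~\ref{ribbon}), so one palindrome at a time
is not enough. The closest earlier result is due to Silver and Williams
\cite{SW}, who found a slice {\em open} string that is not ribbon by
means of an Alexander-type invariant. Our obstructions apply to closed
strings and depend only on the underlying free knot.

After giving the definitions, we consider configurations of chords
shaped like trees, and show that each of them is a ``difference'' of two
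symmetric configurations. Next we replace the level curves of a Morse
function by curves which run around a forest drawn on the spanning
surface. These curves are connected, and they allow us to pass all cusps
and triple points at once. The two constructions together give the main
theorem. We then treat higher genus, construct the obstructions to being
stably ribbon, and list some problems which remain open.

\subsection{Gauss diagrams}

Fix a set of {\em labels} with two commuting involutions,
$t\mapsto t^*$ and $t\mapsto\bar t$. We call $\bar t$ the {\em mirror}
of $t$. A {\em link diagram} is a finite union of oriented circles with
chords. For a chord end $p$, we denote the other end of its chord by
$p^*$. Every end has a label $|p|$, and $|p^*|=|p|^*$. There are three
main cases.

\begin{enumerate}
\item {\em Free knots.} There is only one label.
\item {\em Flat knots.} The labels are ``head'' and ``tail'', and both
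involutions interchange them.
\item {\em Virtual knots.} A label consists of ``over'' or ``under''
together with a sign. The involution $*$ interchanges over and under,
and the mirror changes the sign.
\end{enumerate}

The first Reidemeister move deletes a chord with adjacent ends. The
second deletes two chords $\{p,p^*\}$ and $\{q,q^*\}$ such that $p,q$
are adjacent, $p^*,q^*$ are adjacent, and $|q|=\overline{|p|}$. The third
applies to three pairs of adjacent ends joined to each other by three
chords, and reverses the order in each pair. It is allowed for a
prescribed list of labelled patterns. In the three cases above we take
the usual lists, but the proofs work for any list. The inverse moves are
also allowed.

Unless stated otherwise, a {\em diagram} has one circle. A {\em long}
diagram also has a base point, and all moves are made away from it.

\subsection{Surgeries and bridges}

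The next definition is taken from \cite{Tu2}; see also \cite{IM}.

\begin{dfn}
A {\em bridge} in a diagram is a family of disjoint segments of the
circle with an orientation-reversing involution $\rho$ of their union,
such that:
\begin{enumerate}
\item a chord with one end in the segments has both ends in them;
\item $\rho$ takes chords to chords and fixes no chord end;
\item $|\rho(p)|=\overline{|p|}$ whenever $\rho(p)\ne p^*$.
\end{enumerate}
A pair of distinct segments interchanged by $\rho$ is an {\em arch}. A
{\em bridge move} deletes or inserts all the chords of a bridge.

A bridge without arches is a {\em symmetric configuration}, and the
corresponding move is a {\em surgery}. Two diagrams are
{\em combinatorially cobordant} if they are related by Reidemeister
moves and surgeries.
\end{dfn}

\subsection{Cobordisms}

A {\em movie} is a sequence of link diagrams in which each step is a
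Reidemeister move, a birth or death of a circle without chord ends, or
an oriented saddle. The circles of a movie sweep out an oriented
surface. We require this surface to be connected, and call its genus the
genus of the movie. This is the standard description of cobordisms of
virtual knots \cite{CKS,Ka}. For flat knots it describes generic surfaces
in oriented $3$-manifolds, cut into levels by a Morse function.

We shall work with the surface itself, on which we draw the preimages of
the double lines, as is customary for singular surfaces.

\begin{dfn}\label{cob}
A {\em cobordism} from a diagram $K_0$ to a diagram $K_1$ is a compact
connected oriented surface $F$ with $\partial F=K_1\sqcup(-K_0)$,
together with the following data.

\begin{enumerate}
\item A compact $1$-manifold $\Psi$, properly and generically immersed
in $F$, whose boundary is the set of chord ends. An involution $\sigma$
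of $\Psi$, with $\sigma(p)=p^*$ on the boundary. It has finitely many
fixed points, called {\em cusps}.

\item A label $|p,v|$ for each point $p\in\Psi$ other than a cusp and
each direction $v$ along $\Psi$ at $p$. It is locally constant, and
$$|p,-v|=\overline{|p,v|},\qquad |\sigma p,\sigma v|=|p,v|^*.$$
At a chord end, $|p,v|=|p|$, where $v$ points into $F$ on $K_0$ and out
of $F$ on $K_1$.

\item Small disjoint {\em rectangles} in the interior of $F$, one around
each cusp and each crossing of $\Psi$. Each has an upper and a lower
side, oriented as the boundary of what lies below them.

The rectangle of a cusp meets $\Psi$ in one $\sigma$-invariant arc with
both ends on the upper side.

The rectangle of a crossing meets $\Psi$ in two arcs which cross once
and join the upper side to the lower one. These rectangles are grouped
into triples. In each triple, $\sigma$ permutes the six arcs and
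preserves the set of their upper ends. The three upper sides and the
three lower sides, labelled using the upward direction, show the two
patterns of a third Reidemeister move.
\end{enumerate}
For long diagrams we also require an embedded arc $\lambda$ joining the
base points and disjoint from $\Psi$ and the rectangles. For closed
diagrams we put $\lambda=\emptyset$.
\end{dfn}

For free knots these are the spanning complexes of \cite{Ma}: the
complex is $F/\sigma$, and each triple of crossings is a triple point.

Every movie gives a cobordism of the same genus. The curves $\Psi$ are
traced by the chord ends, and $|p,v|$ is the label in the movie when $v$
points upwards. This is consistent at the turning point of a second
Reidemeister move, because the two adjacent ends have mirror labels.

The {\em slice genus} of $K$ is the least genus of a cobordism from the
diagram without chords to $K$. If it is zero, $K$ is {\em slice}.

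\section{Trees and Palindromes}

In a symmetric configuration the pairs $\{p,\rho(p)\}$ in each segment
are nested one inside another. We now allow the nesting to branch.

\begin{dfn}
A {\em tree configuration} in a diagram is a family of disjoint segments
together with a partition of the chord ends lying in them into pairs,
called {\em caps}, such that:
\begin{enumerate}
\item each cap lies in one segment, and no two caps interlace;
\item the two ends in a cap have mirror labels;
\item if $e=\{p,q\}$ is a cap, then $e^*=\{p^*,q^*\}$ is a cap different
from $e$.
\end{enumerate}
\end{dfn}

The first end of a cap in its segment is its {\em opening} end, and the
other is its {\em closing} end. A cap lies {\em under} $e$ if its ends
lie between those of $e$. A cap with nothing under it is a {\em leaf}.

The following lemma is the easy direction, known from \cite{Tu2} for
symmetric configurations.

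\begin{lm}\label{easy}
Deletion of a symmetric configuration or of a tree configuration is
realized by a movie of genus zero.
\end{lm}

\begin{proof}
In the symmetric case call the pairs $\{p,\rho(p)\}$ caps. Take an
innermost cap and use a saddle to split off a circle carrying just its
two ends. Repeat until every cap lies on a circle of its own. If
$e\neq e^*$, a second Reidemeister move clears the circles of $e$ and
$e^*$. If $e=e^*$, a first move clears the circle of $e$. Now let the
new circles die. The surface is connected and has as many saddles as
deaths, so it is an annulus.
\end{proof}

The next lemma is the combinatorial core of the paper. Its idea is to
replace a tree by the paths from its root to its leaves. A cap is then
crossed by several paths. We compensate for this by letting a path
zigzag across the partner cap.

\begin{lm}\label{tree}
Suppose that $K$ is obtained from $K'$ by deleting a tree configuration.
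Then one can pass from $K'$ to $K$ by second Reidemeister moves, one
insertion of a symmetric configuration, and one deletion of a symmetric
configuration.
\end{lm}

\begin{proof}
{\em Step 1. We arrange that each pair $e,e^*$ contains a leaf.}
Suppose that neither $e$ nor $e^*$ is a leaf. Let $p$ and $q$ be the
opening and closing ends of $e$. Make the substitutions
$$q\longmapsto r\,s\,q,\qquad p^*\longmapsto p^*\,r^*\,s^*,$$
where $\{r,r^*\}$ and $\{s,s^*\}$ are new chords with $|r|=|q|$ and
$|s|=|p|$. This is a second Reidemeister move. Replace $e,e^*$ by the
four caps
$$\{p,r\},\quad\{p^*,r^*\},\quad\{s,q\},\quad\{s^*,q^*\}.$$
We get a tree configuration whose deletion still gives $K$. The second
and third new caps are leaves, and every old leaf is still a leaf. So
the number of pairs without a leaf has decreased. We repeat this until
there are none, and keep the name $K'$ for the result.

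\smallskip
{\em Step 2. We construct a diagram $\widehat K$.}
If $e$ is not a leaf, let $m(e)=m(e^*)$ be the number of leaves under
$e$. If both $e$ and $e^*$ are leaves, let $m(e)=m(e^*)=1$. By Step 1
this defines $m(e)\geq1$ for every cap.

For each cap $e$ introduce new ends $e_j^-$ and $e_j^+$, where
$1\le j\le m(e)$. Give $e_j^-$ the label of the opening end of $e$, and
give $e_j^+$ the label of its closing end. Put $f=e^*$ and $m=m(e)$.
Join the new ends by chords as follows:
\begin{equation}\label{chords}
\begin{array}{ll}
e_j^{\pm}\text{ to }f_j^{\pm},&
\text{if the opening ends of $e$ and $f$ are joined in $K'$;}\\[2pt]
e_j^{\pm}\text{ to }f_{m+1-j}^{\mp},&\text{otherwise.}
\end{array}
\end{equation}
In both cases the ends of a chord have labels of the form $t,t^*$.

For a leaf $\ell$, consider the word of length $2m(\ell)$
$$Z(\ell)=\ell_1^-\,\ell_2^+\,\ell_3^-\cdots\;\cdots
\ell_3^+\,\ell_2^-\,\ell_1^+ .$$
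In its first half the indices increase from $1$ to $m(\ell)$ and the
signs alternate. Its second half is the first half read backwards with
all signs changed.

Let $a,b,\dots,c$ be the caps under which $\ell$ lies, starting with the
outermost. Suppose that $\ell$ is the $i$-th leaf under $a$, the $j$-th
leaf under $b$, \dots, and the $k$-th leaf under $c$. Put
$$w(\ell)=a_i^-\,b_j^-\cdots c_k^-\;Z(\ell)\;c_k^+\cdots b_j^+\,a_i^+ .$$
Replace the contents of each segment of the configuration by the
concatenation of the words $w(\ell)$, taken over its leaves in order.
Every new end appears exactly once. Let $\widehat K$ be the resulting
diagram.

\smallskip
{\em Step 3. A surgery turns $\widehat K$ into $K$.}
The reflection of each word $w(\ell)$ interchanges $e_j^-$ and $e_j^+$.
These ends have mirror labels, and by (\ref{chords}) this interchange
takes chords to chords. So the words $w(\ell)$ form a symmetric
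configuration. Its deletion gives $K$.

\smallskip
{\em Step 4. Another surgery turns $\widehat K$ into $K'$.}
Consider the involution
\begin{equation}\label{shift}
e_j^+\longleftrightarrow e_{j+1}^-,\qquad 1\le j<m(e).
\end{equation}
It is defined on all new ends except the ends $e_1^-$ and $e_{m(e)}^+$.
Again it interchanges mirror labels, and it takes chords to chords in
both cases of (\ref{chords}). We show that it is the reflection of a
family of disjoint segments.

If $e$ is a leaf, the two ends in (\ref{shift}) are adjacent in $Z(e)$.
They lie in its first half for even $j$ and in its second half for odd
$j$. Each such pair is one of our segments.

If $e$ is not a leaf, then $e_j^+$ and $e_{j+1}^-$ lie in the words
$w(\ell)$ and $w(\ell')$ of two consecutive leaves, both under $e$. Let
$a,\dots,d$ be all the caps which have both $\ell$ and $\ell'$ under
them, starting with the outermost. The end of $w(\ell)$ and the
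beginning of $w(\ell')$ together read
$$d_k^+\cdots a_i^+\;a_{i+1}^-\cdots d_{k+1}^- .$$
On this segment (\ref{shift}) is the reflection. These segments are
disjoint from each other and from the words $Z(\ell)$. Hence we have a
symmetric configuration.

After its deletion, what is left of $w(\ell)$ is:
\begin{enumerate}
\item[(i)] the ends $e_1^-$ of the caps $e$ whose first leaf is $\ell$,
outermost first;
\item[(ii)] the two ends $\ell_1^-\ell_{m(\ell)}^+$;
\item[(iii)] the ends $e_{m(e)}^+$ of the caps $e$ whose last leaf is
$\ell$, innermost first.
\end{enumerate}
Identify $e_1^-$ and $e_{m(e)}^+$ with the opening and closing ends of
$e$. We recover the order of the ends in $K'$, their labels and, by
(\ref{chords}), their chords.
\end{proof}

\begin{ex}
Suppose that a cap $a$ has two leaves $k,\ell$ under it, that
$a^*=\ell$, and that $k^*$ is a leaf in another segment. Then
$m(a)=m(\ell)=2$ and $m(k)=1$. The corresponding part of $\widehat K$ is
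$$\bigl(a_1^-k_1^-k_1^+a_1^+\bigr)\;
\bigl(a_2^-\ell_1^-\ell_2^+\ell_2^-\ell_1^+a_2^+\bigr).$$
The brackets show the palindromes of Step 3. The surgery of Step 4
deletes $a_1^+a_2^-$ and $\ell_2^-\ell_1^+$, and leaves the original
six ends.
\end{ex}

\section{Sections of a Cobordism}

Let $F$ be a cobordism from $K_0$ to $K_1$. A {\em section} of $F$ is a
simple closed curve $C$ with the following properties. It separates
$K_0$ from $K_1$, is transverse to $\Psi$, and avoids cusps and
crossings. The part of $\Psi$ above $C$, that is, on the side of $K_1$,
is $\sigma$-invariant. In the long case $C$ also meets $\lambda$ once.

A section carries a diagram. We orient $C$ as the boundary of the part
of $F$ below it. Its chords are the pairs $\{p,\sigma p\}$, and the
label of $p$ is $|p,v|$ with $v$ pointing upwards. We regard $K_0$ and
$K_1$ as sections too.

\begin{lm}\label{annulus}
Suppose that two sections $C,C'$ bound an annulus containing no cusps
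and no crossings. Suppose that every component of $\Psi$ in this annulus
is an arc with at least one end on $C$. Then $C'$ is obtained from $C$
by deleting a tree configuration.
\end{lm}

\begin{proof}
The arcs are embedded and disjoint. An arc with both ends on $C$ cuts a
disc off the annulus. This disc misses $\lambda$ and contains only arcs
of the same kind. Take the pairs of ends of these arcs as caps. The
outermost discs determine disjoint segments of $C$, and the caps in them
do not interlace.

At the two ends of such an arc the upward directions are opposite along
the arc, so the labels are mirrors of each other. The involution
$\sigma$ permutes these arcs. It preserves none of them, since otherwise
it would have a fixed point in the annulus. So we have a tree
configuration.

All other arcs join $C$ to $C'$. They identify the remaining chord ends
of $C$ with those of $C'$, preserving order, chords and labels.
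\end{proof}

\begin{lm}\label{forest}
Let $F$ be a cobordism of genus zero from $K_0$ to $K_1$. Then there are
diagrams $A$ and $B$ such that:
\begin{enumerate}
\item $K_1$ is obtained from $A$ by deleting a tree configuration;
\item $B$ is obtained from $A$ by first and third Reidemeister moves;
\item $K_0$ is obtained from $B$ by deleting a tree configuration.
\end{enumerate}
\end{lm}

\begin{proof}
Let $R$ be the union of the rectangles. The components of
$\Psi\setminus R$ are disjoint embedded arcs and circles, which we call
{\em edges}. The components of $F\setminus(\Psi\cup R\cup\lambda)$ are
called {\em regions}.

We first construct a forest $Y\subset F$, disjoint from $K_0$ and
$\lambda$, each of whose trees meets $K_1$ in one point. It will have
three properties:
\begin{enumerate}
\item[(a)] $Y\cap R$ is the union of the upper sides of the rectangles;
\item[(b)] $Y$ meets $\Psi$ only in transverse crossings, away from its
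vertices, and it crosses every edge;
\item[(c)] the set $Y\cap\Psi$ is $\sigma$-invariant.
\end{enumerate}

Start with the upper sides and one short segment across each edge. The
complement of these disjoint pieces, the rectangles and $\lambda$ is
connected. Join the pieces to $K_1$ one at a time, by generic paths
which avoid $\lambda$, the rectangles and the pieces not yet joined.
Stop each path when it first meets $K_1$ or the part already joined.
This gives a forest satisfying (a) and (b).

Suppose that $p\in Y\cap\Psi$ and $\sigma p\notin Y$. Then $\sigma p$
lies on an edge, because $\sigma$ preserves both $\Psi\cap R$ and the
set of points of $\Psi$ on upper sides. The regions on both sides of
this edge meet $Y$, since $Y$ crosses the edge. Draw a path which starts
just on one side of the edge, crosses it at $\sigma p$, and continues
inside the region on the other side until it first meets $Y$. Add this
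path to $Y$. It creates no cycle and no crossing with $\Psi$ other than
$\sigma p$. After finitely many such additions, (c) holds.

Let $N$ be a thin regular neighbourhood of $K_1\cup Y$. It is an
annulus. It meets $\Psi$ in short arcs starting on $K_1$ and in short
arcs transverse to $Y$. By (c), we may choose it so that $N\cap\Psi$ is
$\sigma$-invariant. Then its lower boundary $A$ is a section, and
Lemma~\ref{annulus} gives the first assertion.

Now add the rectangles to $N$. By (a), each is attached along its upper
side, so $N\cup R$ is again an annulus. Adding the rectangle of a cusp
removes a chord with adjacent ends from the lower boundary. This is a
first Reidemeister move. Adding the three rectangles of a triple
replaces the pattern on their upper sides by the pattern on their lower
sides. In both positions the side of $K_1$ is the upper side, so the
orientations and labels are those of Definition~\ref{cob}. This is a
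third Reidemeister move. Let $B$ be the lower boundary of $N\cup R$.

The part of $F$ between $B$ and $K_0$ is an annulus without cusps or
crossings. Since $Y$ crosses every edge, every component of $\Psi$ in
this annulus is an arc with an end on $B$. Lemma~\ref{annulus} gives the
third assertion.
\end{proof}

\section{The Main Theorem}

\begin{thm}[Main Theorem]\label{main}
Let $K_0,K_1$ be diagrams of free, flat or virtual knots, both closed or
both long. The following are equivalent.
\begin{enumerate}
\item There is a movie of genus zero from $K_0$ to $K_1$.
\item There is a cobordism of genus zero from $K_0$ to $K_1$.
\item $K_0$ and $K_1$ are related by Reidemeister moves and at most four
surgeries.
\item $K_0$ and $K_1$ are combinatorially cobordant.
\end{enumerate}
\end{thm}

\begin{proof}
A movie gives a cobordism, so 1 implies 2. Given a cobordism of genus
zero, apply Lemma~\ref{forest}, and then apply Lemma~\ref{tree} to each
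of the two tree configurations. This gives 3. Clearly 3 implies 4, and 4
implies 1 by Lemma~\ref{easy}.
\end{proof}

\begin{rk}
In \cite{Ma} and \cite{IM} free knots are unoriented. The theorem holds
in that setting too: orient the spanning annulus and give its two
boundary circles the corresponding orientations.
\end{rk}

In particular, Turaev's cobordism groups of words over the one-letter
alphabet and over the alphabet $\{+,-\}$ are the topological cobordism
groups of long free knots and of long flat knots. Any invariant of
combinatorial cobordism is an obstruction to the existence of a spanning
disc.

A spanning complex of a free knot need not admit flat labels. The main
theorem shows that this causes no trouble for invariants.

\begin{crl}
An invariant of free knots is a cobordism invariant if and only if its
pull-back to flat knots is a cobordism invariant of flat knots.
\end{crl}

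\begin{proof}
Forgetting labels turns a flat cobordism into a free one, which gives
one direction. For the other, it is enough by Theorem~\ref{main} to
check invariance under a surgery of free diagrams. In each pair of
distinct chords interchanged by $\rho$, label one chord arbitrarily and
give the other the mirror labels. Label all remaining chords
arbitrarily. The surgery becomes a surgery of flat diagrams, and these
are cobordant by Lemma~\ref{easy}.
\end{proof}

Boden and Nagel \cite{BN} proved that a classical knot is slice as a
virtual knot if and only if it is smoothly slice in the $4$-ball.
Together with Theorem~\ref{main}, this gives the following.

\begin{crl}\label{classical}
A knot in $S^3$ is smoothly slice if and only if its Gauss diagram can
be reduced to the diagram without chords by Reidemeister moves and at
most four surgeries. The intermediate diagrams are allowed to be
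virtual.
\end{crl}

\section{Cobordisms of Higher Genus}

A {\em block move} interchanges two adjacent segments of a diagram:
$$P\,Q\,S\,T\longmapsto P\,S\,Q\,T.$$
Here capital letters denote sequences of chord ends, and all chords and
labels are kept.

We shall use the following observation. Two oriented saddles on a circle
produce one circle exactly when their feet alternate. In that case the
four feet cut the word into five parts, and the result is
\begin{equation}\label{saddles}
P\,Q\,M\,S\,T\longmapsto P\,S\,M\,Q\,T .
\end{equation}
If one of $Q,M,S$ is empty, this is a block move. In particular, every
block move is realized by a movie of genus one.

\begin{thm}\label{genus}
Let $K_0,K_1$ be as in Theorem~\ref{main}, and let $g\geq0$. The
following are equivalent.
\begin{enumerate}
\item There is a movie of genus at most $g$ from $K_0$ to $K_1$.
\item There is a cobordism of genus at most $g$ from $K_0$ to $K_1$.
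\item $K_0$ and $K_1$ are related by Reidemeister moves, surgeries and
at most $g$ block moves.
\item $K_0$ and $K_1$ are related by Reidemeister moves and bridge moves
with at most $g$ arches in total.
\end{enumerate}
\end{thm}

\begin{proof}
As before, 1 implies 2.

\smallskip
{\em 2 implies 3.} We may assume that $F$ has genus exactly $g$. Choose
$g$ disjoint figure-eights in the interior of $F$, each consisting of
two simple loops which cross transversely at one point $z_i$. Take them
disjoint from $R\cup\lambda$ and in general position with respect to
$\Psi$. A regular neighbourhood of each is a torus with one hole, so
their complement is connected.

Run the construction of $Y$ from Lemma~\ref{forest}, with the
figure-eights among the initial pieces. Attach no path at a point $z_i$.
We get a graph satisfying (a), (b) and (c), whose only cycles come from
the figure-eights.

In a small disc around $z_i$, disjoint from $\Psi$, this graph is a
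cross. Cut short gaps in two neighbouring arms of the cross. These arms
belong to different loops, so after doing this for all $i$ we have a
forest. As in Lemma~\ref{forest}, it gives a section $A$, which reduces
to $K_1$ by deleting a tree configuration, and a section $B$, which is
related to $A$ by Reidemeister moves.

Now close the two gaps at $z_1$ by adding two bands to $N\cup R$. The
bands miss $\Psi$, so the lower boundary changes by two saddles. We have
added a torus with one hole, so the new lower boundary is a single
circle. Hence the change has the form (\ref{saddles}). The two feet next
to $z_1$ belong to different bands. They are joined by an arc of $B$
which runs through the corner between the two arms, and which contains
neither a chord end nor the base point. Therefore the change is a block
move.

Do the same at $z_2,\dots,z_g$. The part of $F$ above the resulting
section $C$ has genus $g$, so the part below it is an annulus.
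Lemma~\ref{annulus} shows that $C$ reduces to $K_0$ by deleting a tree
configuration. Lemma~\ref{tree} now gives 3.

\smallskip
{\em 3 implies 4.} Consider a block move $PQST\mapsto PSQT$, where
$Q=p_1\cdots p_k$. For each chord $\{p,q\}$ with an end in $Q$,
introduce two new chords $\{p',q'\}$ and $\{p'',q''\}$. An end with one
prime gets the mirror of the original label, and an end with two primes
gets the original label. Form the word
$$P\;\;p_1\cdots p_k\;\;p_k'\cdots p_1'\;\;S\;\;p_1''\cdots p_k''\;\;T,$$
and in it replace each end $q\notin Q$ with $q^*\in Q$ by $q\,q'\,q''$.

The ends with primes form a bridge with one arch. The arch is the pair
of segments $p_k'\cdots p_1'$ and $p_1''\cdots p_k''$, and the other
segments are the pairs $q'q''$. Deleting this bridge gives $PQST$.

The segment $p_1\cdots p_k\,p_k'\cdots p_1'$ and the segments $qq'$ form
a symmetric configuration. Deleting it gives $PSQT$. Thus a block move
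is the composition of a bridge move with one arch and a surgery.

\smallskip
{\em 4 implies 1.} Consider a bridge with $h$ arches. For each arch, use
one block move to put one of its segments next to the other. The two
segments then form one segment reflected by $\rho$. After $h$ block
moves the bridge has become a symmetric configuration, and we delete it
by Lemma~\ref{easy}. The resulting movie has genus $h$, and genera add
when movies between knots are composed.
\end{proof}

The {\em bridge norm} of a long diagram is the least total number of
arches in a sequence of Reidemeister moves and bridge moves which
deletes all its chords \cite{Tu2}.

\begin{crl}
The bridge norm of a long free, flat or virtual knot equals the slice
genus of its closure.
\end{crl}

\begin{proof}
Given a cobordism from the diagram without chords to the closure, cap
off its lower boundary by a disc. Then remove a small disc next to the
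base point. We get a cobordism of long diagrams of the same genus, with
a short arc $\lambda$. Conversely, a cobordism of long diagrams is also
a cobordism of their closures. Now apply Theorem~\ref{genus}.
\end{proof}

\section{Parity and Stably Ribbon Strings}

Call a closed diagram {\em symmetric} if all its chords form a symmetric
configuration with one segment. For flat knots these are Turaev's ribbon
strings. A diagram is a {\em product} of $U$ and $V$ if its cyclic word
is $UV$, for some choice of starting points in $U$ and $V$. A diagram is
{\em stably ribbon} if some product of it with a symmetric diagram is
related by Reidemeister moves to a symmetric diagram. Such a diagram is
slice, and Turaev's question is whether the converse holds.

\subsection{A graph associated with a diagram}

Recall that a chord is {\em even} or {\em odd} according to the parity
of the number of chord ends on either side of it. We use the standard
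properties of this parity \cite{Ma}. It is preserved by Reidemeister
moves on all surviving chords. The chord in a first move is even, the
two chords in a second move have the same parity, and a third move
involves either no odd chords or two.

Call the ends of odd chords {\em odd ends}. For an even chord $x$, let
$H_x$ be one of the two arcs into which it cuts the circle. Call $x$
{\em doubly even} if $H_x$ contains an even number of odd ends. This
does not depend on the choice of $H_x$, since the total number of odd
ends is even. For doubly even chords $x,y$ put
$$\beta(x,y)=\#\{\text{odd ends }p:\ p\in H_x,\ p^*\in H_y\}\pmod2 .$$
Replacing $H_x$ by the other arc changes this number by the number of
odd ends in $H_y$, which is even. The involution $p\mapsto p^*$ shows
that $\beta(x,y)=\beta(y,x)$ and $\beta(x,x)=0$. So $\beta$ is well
defined. It is an analogue of Turaev's based matrix \cite{Tu1}, and it
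does not use labels.

Let $\Gamma(K)$ be the graph whose vertices are the doubly even chords
of $K$, with $x$ and $y$ adjacent when $\beta(x,y)=1$. For odd $r\geq3$,
let $\kappa_r(K)\in\Z_2$ be the number of cycles of length $r$ in
$\Gamma(K)$, taken modulo $2$. Here a cycle is a subgraph, with no
orientation or starting point.

The next lemma is a variant of the reduction by involutions of Faben and
Jerrum \cite{FJ}.

\begin{lm}\label{inv}
Let $\rho$ be an automorphism of a finite graph with $\rho^2=1$, such
that no vertex is adjacent to its image. For odd $r$, the graph and the
subgraph induced on the fixed vertices have the same number of
$r$-cycles modulo $2$.
\end{lm}

\begin{proof}
Cycles which are not preserved by $\rho$ come in pairs. On a preserved
odd cycle, $\rho$ acts as the identity or as a reflection. A reflection
of an odd cycle interchanges the ends of an edge, and this is excluded.
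\end{proof}

\begin{lm}\label{kappa}
Each $\kappa_r$ is an invariant of free knots. It is additive under
products and vanishes on symmetric diagrams.
\end{lm}

\begin{proof}
A first move adds or removes an isolated vertex of $\Gamma$.

In a second move with two odd chords, each arc $H_x$ contains either
both ends of an adjacent pair or neither. So $\Gamma$ does not change.
In a second move with two even chords $x,y$, we can choose $H_x$ and
$H_y$ to contain the same odd ends. Then either neither chord is a
vertex, or they are non-adjacent vertices with the same neighbours. In
the latter case apply Lemma~\ref{inv} to their transposition.

A third move with three even chords does not change the set of odd ends
in any $H_x$. Suppose that it involves an even chord $x$ and two odd
chords. Let $p,q$ be the odd ends adjacent to the ends of $x$ in the
move, so that $p^*,q^*$ are the third adjacent pair. The set of odd ends
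in $H_x$ changes exactly at $p$ and $q$, and for other even chords this
set is unchanged. So the vertex set is unchanged. For $y\neq x$, the arc
$H_y$ contains both of $p^*,q^*$ or neither. So $\beta(x,y)$ is
unchanged too.

For a product, choose each $H_x$ inside the factor containing $x$. Then
$\Gamma(UV)$ is the disjoint union of $\Gamma(U)$ and $\Gamma(V)$, which
gives additivity.

Finally, let $K$ be symmetric. Then $\rho$ extends to a reflection of
the circle, which induces an automorphism of $\Gamma(K)$. Taking
$H_{\rho x}=\rho(H_x)$, we see that $\beta(x,\rho x)$ counts the odd
ends $p$ such that both $p$ and $\rho(p^*)$ lie in $H_x$. The involution
$p\mapsto\rho(p^*)$ acts on this set. It has no fixed points: if
$\rho(p)=p^*$, then $\rho$ pairs off the ends on each side of the chord
$\{p,p^*\}$, so that chord is even. Hence $\beta(x,\rho x)=0$, and
Lemma~\ref{inv} applies.

If $x$ and $y$ are fixed vertices, then $H_x$ and $H_y$ are
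$\rho$-invariant. So $\rho$ acts freely on the set counted by
$\beta(x,y)$, and $\beta(x,y)=0$. The fixed subgraph therefore has no
edges, and $\kappa_r(K)=0$.
\end{proof}

\subsection{Examples}

For odd $r\geq3$, let $W_r$ be the Gauss word obtained by concatenating,
for $i=1,\dots,r$, the blocks
$$x_i\;\;a_i\;\;c_i\;\;a_{i+1}\;\;b_{i+1}\;\;x_i\;\;
y_i\;\;d_i\;\;b_i\;\;y_i\;\;c_i\;\;d_i ,$$
with indices taken modulo $r$. Here letters denote chords, and there are
$6r$ of them. In each block, pair the positions
$$(1,10),\quad(2,9),\quad(3,8),\quad(4,5),\quad(6,7),\quad(11,12).$$
These pairs do not interlace. They match the chord $x_i$ with $y_i$,
$a_i$ with $b_i$, and $c_i$ with $d_i$. Choose any flat or virtual
labels on $x_i,a_i,c_i$, and give the paired ends the mirror labels.
Then all the chords of $W_r$ form a tree configuration.

\begin{thm}\label{ribbon}
The diagrams $W_r$ are slice as free, flat and virtual knots. For odd
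$r,s\geq3$, we have $\kappa_s(W_r)=1$ if and only if $s=r$.
Consequently, no nonempty product of distinct diagrams $W_r$ is stably
ribbon, even as a free knot.
\end{thm}

\begin{proof}
Sliceness follows from Lemma~\ref{easy}.

A chord is even exactly when its ends occupy positions of opposite
parity. Each block has even length. The chords $x_i$ and $y_i$ occupy
the positions $(1,6)$ and $(7,10)$ of a block, so they are even. The
chords $a_i,b_i,c_i,d_i$ occupy the positions $(2,4)$, $(9,5)$,
$(3,11)$, $(8,12)$ of their blocks, so they are odd.

Choose $H_{x_i}$ and $H_{y_i}$ inside the $i$-th block. The first
contains one end of each of $a_i,c_i,a_{i+1},b_{i+1}$, and the second
contains one end of each of $d_i,b_i$. So all $x_i$ and $y_i$ are doubly
even. The chord $a_{i+1}$ joins $H_{x_i}$ to $H_{x_{i+1}}$, and the
chord $b_{i+1}$ joins $H_{x_i}$ to $H_{y_{i+1}}$. The other ends of
$c_i$ and $d_i$ lie in none of these arcs.

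Thus $\Gamma(W_r)$ is the cycle $x_1\cdots x_r$ with one pendant vertex
$y_{i+1}$ attached to each $x_i$. It has exactly one cycle, of length
$r$. By Lemma~\ref{kappa}, all $\kappa_s$ vanish on stably ribbon
diagrams, and the last assertion follows by additivity.
\end{proof}

A surgery with one segment is a product with a symmetric diagram, so it
preserves every $\kappa_r$. Hence Theorem~\ref{main} becomes false if
only such surgeries are allowed.

\section{Further Directions and Unsolved Problems}

\subsection{Lower bounds for the slice genus}

Theorem~\ref{genus} reduces the slice genus to a question about words,
but it does not compute it. It gives no bound on the lengths of the
intermediate words, and hence no algorithm for sliceness. We do not know
whether a free knot can have slice genus greater than one, or whether a
free knot all of whose chords are even can fail to be slice. By
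Theorem~\ref{main}, a candidate sliceness obstruction now has to be
checked only against Reidemeister moves and surgeries.

\subsection{The number of segments}

Four surgeries always suffice, but our proof does not bound the number
of segments in them. One segment is not enough. Is there a number $k$
such that Reidemeister moves and surgeries with at most $k$ segments
generate cobordism?

\subsection{Classical knots}

The intermediate diagrams in Corollary~\ref{classical} may be virtual.
Boileau, Kitano and Nozaki \cite{BKN} have shown that a classical ribbon
knot need not be a symmetric union. It is natural to ask whether
classical concordance is nevertheless generated by insertions of
mirror-symmetric classical tangles with several strands.

\end{document}
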